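\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{The sharp constant in the tripartite Zarankiewicz problem for $K_{3,3,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\tau(n,H)$ be the largest integer $\tau$ for which some $H$-free tripartite graph with parts of size $n$ has minimum degree at least $n+\tau$. Bollob\'as, Erd\H{o}s and Szemer\'edi asked in 1975 for the value of $\tau(n,K_{t,t,t})$, and Di Braccio and Illingworth showed that it is $O(n^{1-1/t})$. We prove that, for all $s\ge t\ge3$,
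\[
 \tau(n,K_{t,t,s})\le\left(2^{1/t}+o(1)\right)n^{1-1/t}.
\]
For $t=3$ we give a matching construction, which yields
\[
 \tau(n,K_{3,3,3})=\left(\sqrt[3]{2}+o(1)\right)n^{2/3}.
\]
This is the first asymptotic solution of the problem for any $t\ge2$. The same construction shows that the upper bound fails for the octahedron: $\tau(n,K_{2,2,2})\ge(\sqrt3-o(1))n^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$, let $\ex(n,n,H)$ and $\ex(n,n,n,H)$ be the largest number of edges in an $H$-free bipartite and tripartite graph, respectively, whose parts have size $n$. The Zarankiewicz problem asks for $\ex(n,n,K_{t,t})$. The bound $O(n^{2-1/t})$ of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} is known to have the correct order only for $t=2$ and $t=3$. In these two cases the leading constant is known as well:
\begin{equation}\label{eq:bipartite}
 \ex(n,n,K_{t,t})=(1+o(1))n^{2-1/t}\qquad (t=2,3).
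\end{equation}
For $t=3$, the lower bound is due to Brown~\cite{Brown} and the upper bound to F\"uredi~\cite{Furedi}.

The problem has two tripartite versions. The first one, studied by Tait and Timmons~\cite{TaitTimmons}, keeps the forbidden graph bipartite and counts edges. Tang and Zhao~\cite{TangZhao} recently settled its $K_{3,3}$ case by showing that
\[
 \ex(n,n,n,K_{3,3})=\left(\frac{3}{\sqrt[3]2}+o(1)\right)n^{5/3}.
\]
The second version is much older, and it is the subject of this paper. It forbids a complete tripartite graph and measures the minimum degree. Let
\[
 \tau(n,H)=\max\{\delta(G)-n: G\subseteq K_{n,n,n}\text{ is spanning and $H$-free}\}.
\]
Graver (see~\cite{BES}) proved that $\tau(n,K_3)=0$. In 1975, Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES} raised the problem of determining $\tau(n,K_{t,t,t})$, and they conjectured that $\tau(n,K_{2,2,2})=O(n^{1/2})$. Their argument, as corrected by Bhalkikar and Zhao~\cite{BZ}, gives $\tau(n,K_{t,t,t})=O(n^{1-1/(3t^2)})$. Chen, He, Lo, Luo, Ma and Zhao~\cite{CHLLMZ} lowered the exponent to $1-1/(t(t+1))$. Independently, Di Braccio and Illingworth~\cite{DI} confirmed the conjecture by proving that
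\begin{equation}\label{eq:DI}
 \tau(n,K_{t,t,t})\le C_t\,n^{1-1/t}
\end{equation}
for a sufficiently large constant $C_t$. The companion question of~\cite{BES}, on the number of triangles forced by minimum degree $n+\tau$, was recently answered asymptotically by Fang and Xu~\cite{FangXu}.

For a lower bound, join one part completely to the other two, and put a regular $K_{t,t}$-free graph between those two. The graphs behind \eqref{eq:bipartite} then give
\begin{equation}\label{eq:easy}
 \tau(n,K_{t,t,t})\ge(1-o(1))n^{1-1/t}\qquad(t=2,3).
\end{equation}
Many structurally different examples of this order are known~\cite{BZ,CHLLMZ,DI}, but to our knowledge none has a leading constant larger than $1$. Thus the order of $\tau(n,K_{t,t,t})$ was known for $t=2,3$, while its asymptotic value was not known for any $t\ge2$.

We first replace the constant in \eqref{eq:DI} by $2^{1/t}$ for every $t\ge3$.

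\begin{theorem}\label{thm:upper}
Fix integers $s\ge t\ge3$. Then
\[
 \tau(n,K_{t,t,s})\le\left(2^{1/t}+o(1)\right)n^{1-1/t}.
\]
\end{theorem}

One might expect the truth to be given by \eqref{eq:easy}. In fact it is Theorem~\ref{thm:upper} that is sharp for $t=3$.

\begin{theorem}\label{thm:lower}
We have $\tau(n,K_{3,3,3})\ge\left(\sqrt[3]2-o(1)\right)n^{2/3}$.
\end{theorem}

A graph with no $K_{3,3,3}$ has no $K_{3,3,s}$ for $s\ge3$. The two theorems therefore solve the problem of Bollob\'as, Erd\H{o}s and Szemer\'edi asymptotically for $t=3$.

\begin{corollary}\label{cor:main}
For every fixed $s\ge3$,
\[
 \tau(n,K_{3,3,s})=\left(\sqrt[3]{2}+o(1)\right)n^{2/3}.
\]
\end{corollary}

Theorem~\ref{thm:lower} comes from the following general construction. Call a bipartite graph an \emph{$(a,b,d)$-graph} if its parts have sizes $a$ and $b$, and each vertex of the first part has degree at least $d$.

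\begin{proposition}\label{prop:construction}
Let $t\ge2$, let $0\le a\le\tau$ be integers, and let $n\ge2a+5\tau$. Put $n'=n-2a-2\tau$. If there are a $K_{t,t}$-free $(a,n',\tau)$-graph and a $K_{t,t}$-free $(a+\tau,n',\tau-a)$-graph, then $\tau(n,K_{t,t,t})\ge\tau$.
\end{proposition}

The dense part of this construction is a blow-up of an Andr\'asfai graph, as in~\cite{BZ,DI}. Attaching a sparse graph to a class of size about $\tau$ is an idea from~\cite{CHLLMZ}. The new feature is that two consecutive small classes carry sparse graphs of different kinds. For $t=3$, the first class is so small that F\"uredi's improvement of the K\H{o}v\'ari--S\'os--Tur\'an bound does not yet apply to it, and this gains the factor $\sqrt[3]2$. The second class makes up for the small size of the first by means of a norm graph.

For Theorem~\ref{thm:upper}, we orient the three parts cyclically and study edges along which the out-degree does not decrease. These are the \emph{boosters} of Di Braccio and Illingworth~\cite{DI}, whose proof also begins by separating dense from sparse graphs of boosters. To obtain the exact constant, we must bound three different configurations by the same value $2^{1/t}$:
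\begin{itemize}
\item a dense graph of boosters;
\item a large set of vertices of small out-degree;
\item a small set of such vertices with common in-neighbors of small out-degree.
\end{itemize}
The second is the main difficulty, because the out-neighbors of the set need not lie in a single $K_{t,t}$-free graph. We handle it with a weighted form of F\"uredi's bound, applied in the neighborhood of a random vertex chosen with probability inversely proportional to its out-degree. A descent argument then shows that one of the three configurations must occur.

Proposition~\ref{prop:construction} also gives lower bounds for the other values of $t$.

\begin{theorem}\label{thm:other}
We have $\tau(n,K_{2,2,2})\ge(\sqrt3-o(1))n^{1/2}$. Moreover, $\tau(n,K_{t,t,t})=\Omega(n^{1-2/(t+2)})$ for every fixed $t\ge2$.
\end{theorem}

Since $\sqrt3>\sqrt2$, the assumption $t\ge3$ in Theorem~\ref{thm:upper} is necessary. For comparison with the second bound, a balanced $K_{t,t}$-free graph obtained by the deletion method gives only the exponent $1-2/(t+1)$. We do not determine the constant for $t=2$, and for $t\ge4$ even the exponent of $\tau(n,K_{t,t,t})$ remains open. The question of~\cite{TangZhao} about four or more parts is not addressed here.

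\subsection*{Notation}
We write $N(v)$ for the neighborhood of a vertex $v$ and $N(S)$ for the common neighborhood of a set $S$. For a set $B$, let $d(v,B)=|N(v)\cap B|$. For disjoint sets $A$ and $B$, let $G[A,B]$ be the bipartite graph between them, and let $e(A,B)$ be its number of edges. We use the falling factorial $(k)_j=k(k-1)\cdots(k-j+1)$. Logarithms are natural, and implied constants may depend on the parameters that are declared fixed.

\subsection*{Organization of the paper}
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:construction} contains the proofs of Proposition~\ref{prop:construction} and Theorem~\ref{thm:lower}, and Section~\ref{sec:applications} that of Theorem~\ref{thm:other}.

\section{Upper bounds}\label{sec:upper}

Throughout this section $s\ge t\ge3$ are fixed, and
\[
 D=n^{1-1/t},\qquad K=\log n,\qquad \gamma=\frac1{4s^2}.
\]

\subsection{Counting tools}
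Let $F$ be a bipartite graph with parts $X$ and $Y$ in which no $t$ vertices of $X$ have $r$ common neighbors, where $r\ge2$. Nikiforov~\cite[Theorem~2]{Nikiforov} proved that, for $0\le j\le r-2$,
\begin{equation}\label{eq:nikiforov}
 e(F)\le(r-j-1)^{1/t}|X||Y|^{1-1/t}+(t-1)|Y|^{1+j/t}+j|X|.
\end{equation}
The case $j=0$ is the K\H{o}v\'ari--S\'os--Tur\'an bound. If $F$ is $K_{t,t}$-free and $|Y|\le n$, then the choices $j=t-2$ and $j=t-3$ give, respectively,
\begin{align}
 e(F)/|X|&\le|Y|^{1-1/t}+o(D) &&\text{if } |X|/D\to\infty,\label{eq:one}\\
 e(F)/|X|&\le2^{1/t}|Y|^{1-1/t}+o(D) &&\text{if } |X|\ge D/K^{O(1)}.\label{eq:two}
\end{align}

Erd\H{o}s~\cite{Erdos} showed that a $3$-uniform hypergraph on $m$ vertices has $O(m^{3-1/s^2})$ edges if it contains no complete $3$-partite hypergraph with parts of size $s$. Apply this to the triangles of a $K_{s,s,s}$-free tripartite graph whose parts $A,B,Z$ have at least $m$ vertices each. Averaging over $m$-subsets of the parts shows that the number of triangles is
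\begin{equation}\label{eq:erdos}
 O\bigl(m^{-4\gamma}|A||B||Z|\bigr).
\end{equation}

We also need a version of \eqref{eq:one} that allows weights and a few copies of $K_{t,t}$. It rests on the same idea as the bounds of F\"uredi and Nikiforov.

\begin{lemma}\label{lem:weighted}
Let $F$ be a bipartite graph with parts $X$ and $Y$, where $|X|\le m$ and $|Y|\le n$, and let $J$ be the number of copies of $K_{t,t}$ in $F$. Given $w:Y\to[0,w_0]$, put $\|w\|=\bigl(\sum_yw(y)^{t/(t-1)}\bigr)^{1-1/t}$. Then, for $0<\eta\le1$,
\[
 \sum_{xy\in E(F)}w(y)\le\|w\|\left((1+\eta)m+\frac{C}{\eta}\bigl(D+J^{1/t}\bigr)\right)+t(m+n)w_0,
\]
where $C$ depends only on $t$.
\end{lemma}

\begin{proof}
Assume that $\|w\|>0$. Let $X'$ consist of the vertices $x\in X$ with
\[
 \sum_{y\in N(x)}w(y)\ge(1+\eta)\|w\|+tw_0.
\]
The edges at $X\setminus X'$ have total weight at most $(1+\eta)m\|w\|+tmw_0$.

We first bound $|X'|$. For $T\in(X')^t$, let $k(T)$ be the number of common neighbors of the entries of $T$. For $0\le j\le t-1$, set
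\[
 M_j=\sum_{T\in(X')^t}(k(T))_j=\sum_{y_1,\dots,y_j}|X'\cap N(y_1)\cap\dots\cap N(y_j)|^t,
\]
where the last sum is over ordered $j$-tuples of distinct vertices of $Y$. Fix such a tuple with $j\le t-2$, and let $S$ be its common neighborhood in $X'$. By the definition of $X'$ and H\"older's inequality,
\[
 (1+\eta)\|w\||S|\le\sum_{y\notin\{y_1,\dots,y_j\}}w(y)d(y,S)
 \le\|w\|\Bigl(\sum_{y\notin\{y_1,\dots,y_j\}}d(y,S)^t\Bigr)^{1/t}.
\]
Hence $M_{j+1}\ge(1+\eta)M_j$. In particular, $M_{t-1}\ge M_0=|X'|^t$.

Every integer $k\ge0$ satisfies $(k)_{t-1}\le(k)_{t-2}+(k)_t$. So the tuples $T$ with distinct entries contribute at most $M_{t-2}+(t!)^2J$ to $M_{t-1}$. The tuples with a repeated entry contribute at most
\[
 t^2\sum_{y_1,\dots,y_{t-1}}|X'\cap N(y_1)\cap\dots\cap N(y_{t-1})|^{t-1}\le t^2DM_{t-1}^{1-1/t},
\]
by H\"older's inequality for a sum of at most $n^{t-1}$ terms. Since $M_{t-2}\le M_{t-1}/(1+\eta)$, we obtain
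\[
 \frac\eta2M_{t-1}\le(t!)^2J+t^2DM_{t-1}^{1-1/t}.
\]
Therefore $|X'|\le M_{t-1}^{1/t}=O\bigl((D+J^{1/t})/\eta\bigr)$.

Finally, $k\le t-1+\binom kt$ for every $k\ge0$. Summing over the tuples $T$ with distinct entries gives $\sum_y(d(y,X'))_t\le(t-1)|X'|^t+t!J$. Thus the edges at $X'$ have total weight at most
\[
 tnw_0+\sum_yw(y)\max\{d(y,X')-t,0\}\le tnw_0+\|w\|\bigl((t-1)|X'|^t+t!J\bigr)^{1/t}.
\]
Inserting the bound on $|X'|$ completes the proof.
\end{proof}

\subsection{Boosters}
Suppose that Theorem~\ref{thm:upper} is false. Then there is a fixed $0<\eps\le1$ such that, for arbitrarily large $n$, some $K_{t,t,s}$-free graph $G$ with parts $V_1,V_2,V_3$ of size $n$ satisfies
\[
 \delta(G)\ge n+\tau,\qquad\text{where }\tau=(1+\eps)2^{1/t}D.
\]
We work with such a graph $G$ for the rest of the section. Note that
\begin{equation}\label{eq:gap}
 \bigl(2^{1/t}+o(1)\bigr)D\le(1-\eps/3)\tau.
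\end{equation}
We will repeatedly use the fact that $G[N(S)]$ is $K_{t,t}$-free whenever $S$ consists of $s$ vertices from one part.

Indices of parts are taken modulo $3$. For $v\in V_i$, let $N^+(v)=N(v)\cap V_{i+1}$ and $N^-(v)=N(v)\cap V_{i-1}$, and put $d^+(v)=|N^+(v)|$. The degree condition says that
\begin{equation}\label{eq:miss}
 |V_{i-1}\setminus N^-(v)|\le d^+(v)-\tau\qquad\text{for all }v\in V_i.
\end{equation}
In particular, $d^+(v)\ge\tau$ for every vertex $v$.

Let $xy$ be an edge with $x\in V_i$ and $y\in V_{i+1}$, and let $T(xy)=|N^-(x)\cap N^+(y)|$ be the number of triangles containing it. By \eqref{eq:miss},
\begin{equation}\label{eq:triangles}
 T(xy)\ge\tau+d^+(y)-d^+(x).
\end{equation}
Following~\cite{DI}, call $xy$ a \emph{booster} if $d^+(y)\ge d^+(x)$. A booster has $T(xy)\ge\tau$. It also has $|N^-(x)|+|N^+(y)|\ge n$, so at most $T(xy)$ vertices of the third part are adjacent to neither $x$ nor $y$. Hence
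\begin{equation}\label{eq:complement}
 \bigl|N^+(y)\,\triangle\,\bigl(V_{i+2}\setminus N^-(x)\bigr)\bigr|\le2T(xy)\qquad\text{for every booster }xy.
\end{equation}

\begin{lemma}\label{lem:dense}
Fix $c>0$, and let $n$ be sufficiently large. Let $\Phi\ge\tau$, and let $A\subseteq V_i$ and $B\subseteq V_{i+1}$ have size at least $\Phi/K^c$. If $d^+(x)\le\Phi$ for all $x\in A$, then there are fewer than $|A||B|/K^c$ boosters between $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose otherwise, with $i=1$. By dyadic pigeonholing, there are $\sigma\ge\tau$ and a graph $H$ of at least $|A||B|/K^{c+1}$ boosters between $A$ and $B$, all of which satisfy $\sigma\le T(xy)\le2\sigma$. Put $\rho=K^{-4c-4}$. By the Cauchy--Schwarz inequality, $H$ has at least $\rho|A|^2|B|^2$ closed walks of length four that start in $A$. So $H$ has an edge $x_0y_0$, with $x_0\in A$, for which the graph $H'=H[A',B']$ between $A'=N_H(y_0)$ and $B'=N_H(x_0)$ satisfies
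\[
 e(H')\ge\rho|A||B|.
\]
Let $Z^+=N^+(y_0)$ and $Z^-=V_3\setminus Z^+$. By \eqref{eq:complement}, each $x\in A'$ has at most $4\sigma$ non-neighbors in $Z^-$, and each $y\in B'$ has at most $8\sigma$ non-neighbors in $Z^+$. Also, \eqref{eq:triangles} applied to $x_0y_0$ gives $|Z^+|\le\Phi+2\sigma$.

Set $\theta=\rho^s/K$. Let $Z_0$ consist of the vertices of $Z^-$ with more than $\theta|A'|$ non-neighbors in $A'$ and the vertices of $Z^+$ with more than $\theta|B'|$ non-neighbors in $B'$. Then $|Z_0|\le12\sigma/\theta$. Pad $Z_0$ with isolated vertices to size $\lceil12\sigma/\theta\rceil$ and apply \eqref{eq:erdos}. All three sets have size at least $D/K^{O(1)}$, so there are $o(\sigma e(H'))$ triangles in $A'\times B'\times Z_0$. Writing $Z_1=Z^-\setminus Z_0$ and $Z_2=Z^+\setminus Z_0$, we conclude that all but $o(e(H'))$ edges $xy$ of $H'$ satisfy
\begin{equation}\label{eq:split}
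 d(y,Z_1)+d(x,Z_2)\ge(1-o(1))\sigma.
\end{equation}

Let $\kappa=1$ if $\Phi\ge n/K$, and let $\kappa=2^{1/t}$ otherwise. Call $y\in B'$ \emph{bad} if
\[
 d(y,Z_1)>\kappa|Z_1|^{1-1/t}+\eps\sigma/10,
\]
and call $x\in A'$ \emph{bad} if $d(x,Z_2)>\kappa|Z_2|^{1-1/t}+\eps\sigma/10$.

We claim that the bad vertices of $B'$ meet fewer than $e(H')/3$ edges of $H'$. If not, then at least $\rho|B|/6$ of them have at least $\rho|A'|/6$ neighbors in $A'$. Let $y$ be one of these, and choose an $s$-subset $S$ of $A'$ uniformly at random. Then $y\in N(S)$ with probability at least $(\rho/7)^s$, whereas each $z\in Z_1$ lies outside $N(S)$ with probability at most $s\theta$. Conditional on $y\in N(S)$, the expected proportion of $N(y)\cap Z_1$ that lies outside $N(S)$ is therefore at most $s7^s/K$. By Markov's inequality, this proportion is at most $2s7^s/K$ with conditional probability at least $1/2$. Hence, for some $S$, there is a set $B''\subseteq B'\cap N(S)$ of size at least $\Phi/K^{O(1)}$ in which every vertex has at least
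\[
 (1-o(1))\bigl(\kappa|Z_1|^{1-1/t}+\eps\sigma/10\bigr)
\]
neighbors in $Z_1\cap N(S)$. But $G[B'',Z_1\cap N(S)]$ is $K_{t,t}$-free and $\sigma\ge D$. This contradicts \eqref{eq:one} if $\Phi\ge n/K$, and \eqref{eq:two} otherwise. The claim follows.

The same argument, with $S$ chosen from $B'$, applies to the bad vertices of $A'$. So some edge of $H'$ satisfies \eqref{eq:split} and has no bad end. This gives
\begin{equation}\label{eq:sigma}
 (1-\eps/5-o(1))\sigma\le\kappa\bigl(|Z_1|^{1-1/t}+|Z_2|^{1-1/t}\bigr),
\end{equation}
and in particular $\sigma=O(D)$. If $\Phi\ge n/K$, then the right side of \eqref{eq:sigma} is at most $2(n/2)^{1-1/t}=2^{1/t}D$ by concavity. Otherwise $|Z_2|\le\Phi+2\sigma=o(n)$, and the right side is at most $(2^{1/t}+o(1))D$. In both cases \eqref{eq:gap} contradicts $\sigma\ge\tau$.
\end{proof}

\subsection{Large levels}
For a power of two $\Phi$, define the \emph{level}
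\[
 L_i(\Phi)=\{v\in V_i:\Phi/2<d^+(v)\le\Phi\}.
\]
A nonempty level has $\tau\le\Phi<2n$, so each part has at most $K$ nonempty levels. Call $L_i(\Phi)$ \emph{large} if $|L_i(\Phi)|\ge K\Phi$.

Suppose that a set $A'\subseteq L_i(\Phi)$ sends at most $(2^{1/t}+o(1))D|A'|$ edges to $V_{i+1}\setminus M$, where $M\subseteq V_{i+1}$. Since $d^+(x)\ge\max\{\tau,\Phi/2\}$ for all $x\in A'$, it follows from \eqref{eq:gap} that
\begin{equation}\label{eq:remainder}
 e(A',M)\ge\frac\eps3\sum_{x\in A'}d^+(x)\ge\frac{\eps}{6}\Phi|A'|.
\end{equation}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:large}
Let $A=L_i(\Phi)$ be a large level, and let $M=\{y\in V_{i+1}:d^+(y)\le K\Phi/2\}$. Then
\[
 |M|\le2\Phi\qquad\text{and}\qquad e(A,M)\ge\frac{\eps}{12}\Phi|A|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:miss}, each vertex of $M$ is adjacent to at least half of $A$. As $e(A,M)\le\Phi|A|$, we get $|M|\le2\Phi$.

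We prove the second inequality by downward induction on $\Phi$, for all three parts at once. Assume that $i=1$, and put $Y=V_2\setminus M$. By \eqref{eq:remainder}, it suffices to find $A'\subseteq A$ with $|A'|\ge|A|/2$ and
\begin{equation}\label{eq:goal}
 e(A',Y)\le\bigl(2^{1/t}+o(1)\bigr)D|A'|.
\end{equation}

We begin with a crude estimate. Let $\Lambda\ge K\Phi/2$, and let $Y'\subseteq V_2$ be a set on which $d^+\ge\Lambda$. Consider a $t$-subset $R$ of $A$. By \eqref{eq:miss}, at most $t\Phi\le\Lambda/2$ vertices of $V_3$ lie outside $N(R)$. So each vertex of $Y'\cap N(R)$ has at least $\Lambda/2$ neighbors in $V_3\cap N(R)$, and no $t$ of these vertices have $s$ common neighbors there. Since $\Lambda\ge KD/2$, inequality \eqref{eq:nikiforov} with $j=0$ gives
\begin{equation}\label{eq:codegree}
 |Y'\cap N(R)|\le4tn/\Lambda.
\end{equation}
Applying \eqref{eq:nikiforov} with $j=0$ to $G[A,Y']$, and using $|A|\ge D$, we obtain
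\begin{equation}\label{eq:crude}
 e(A,Y')/|A|=O\bigl((n/\Lambda)^{1/t}|Y'|^{1-1/t}+n^{1/t}\bigr).
\end{equation}

Call $Y'\subseteq Y$ \emph{negligible} if there is a number $1\le\Psi\le n^{1-\gamma}$ such that $|Y'|\le sK\Psi$ and $d^+>\Psi/2$ on $Y'$. For such a set, \eqref{eq:crude} with $\Lambda=\max\{\Psi,K\Phi\}/2$ gives
\[
 e(A,Y')/|A|=O\bigl(Kn^{1/t}\Psi^{1-2/t}\bigr)=O\bigl(Kn^{-\gamma/3}D\bigr),
\]
because $t\ge3$. Hence a union of $K+1$ negligible sets receives only $o(D|A|)$ edges from $A$. Note that $Y\cap L_2(\Psi)$ is negligible whenever $\Psi\le n^{1-\gamma}$ and $L_2(\Psi)$ is not large, and that it is empty if $\Psi\le K\Phi/2$.

\medskip
\emph{Case 1: $L_2(\Psi)$ is large for some $\Psi$ with $K\Phi/2<\Psi\le n^{1-\gamma}$.}
Take the least such $\Psi$. By induction, the set $Z=\{z\in V_3:d^+(z)\le K\Psi/2\}$ has size at least $\eps\Psi/12\ge\eps K\Phi/24$. Each vertex of $A$ has at most $\Phi$ non-neighbors in $Z$. By averaging, some $s$-subset $S$ of $Z$ has a common neighborhood $A'=A\cap N(S)$ of size at least $|A|/2$.

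The graph $G[A',Y\cap N(S)]$ is $K_{t,t}$-free and $|A'|\ge KD/2$, so by \eqref{eq:one} it has at most $(1+o(1))D|A'|$ edges. By \eqref{eq:miss}, we have $|Y\setminus N(S)|\le sK\Psi$. Thus the vertices of $Y\setminus N(S)$ with $d^+>\Psi/2$ form a negligible set. The remaining vertices of $Y\setminus N(S)$ lie in at most $K$ negligible sets, by the minimality of $\Psi$. This proves \eqref{eq:goal}.

\medskip
\emph{Case 2: there is no such $\Psi$.}
We show that \eqref{eq:goal} holds with $A'=A$. Put
\[
 \Lambda=\tfrac12\max\{n^{1-\gamma},K\Phi\}\le n/2,\qquad Y_1=\{y\in V_2:d^+(y)>\Lambda\}.
\]
Then $Y\setminus Y_1$ is a union of at most $K$ negligible sets.

Call $y\in Y_1$ \emph{exceptional} if at least $d^+(y)/K$ vertices $z\in N^+(y)$ satisfy $d^+(z)>(1+1/K)d^+(y)$. By \eqref{eq:triangles}, an exceptional vertex lies in at least $(\Lambda/K)^2$ triangles. By \eqref{eq:erdos}, $G$ has $O(n^{3-4\gamma})$ triangles, so there are $O(K^2n^{1-2\gamma})$ exceptional vertices. By \eqref{eq:crude}, they receive $o(D|A|)$ edges from $A$. Let $Y_2$ be the set of non-exceptional vertices of $Y_1$. It remains to bound $e(A,Y_2)$.

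Define a measure $\nu$ on $V_3$ by
\[
 \nu(z)=\frac1{\max\{d^+(z),\Lambda\}},\qquad\text{and put } W=\nu(V_3).
\]
Then $1\le W\le2n^\gamma$. Since the vertices of $Y_2$ are not exceptional,
\begin{equation}\label{eq:nu}
 \nu(N^+(y))\ge\frac{1-1/K}{1+1/K}\ge1-\frac2K\qquad\text{for all }y\in Y_2.
\end{equation}
Give $y\in Y_2$ the weight $w(y)=W/\nu(N^+(y))\le4n^\gamma$. By \eqref{eq:miss}, a vertex $z\in V_3$ has at most $d^+(z)\le1/\nu(z)$ non-neighbors in $Y_2$. Together with \eqref{eq:nu}, this yields the key estimate
\begin{equation}\label{eq:key}
 \sum_{y\in Y_2}w(y)=|Y_2|+\sum_{z\in V_3}\nu(z)\sum_{y\in Y_2\setminus N(z)}\frac1{\nu(N^+(y))}\le(2+o(1))n.
\end{equation}

Now choose $z\in V_3$ at random with probability $\nu(z)/W$. Let $F_z=G[A\cap N(z),Y_2\cap N(z)]$, and let $w_z$ be the restriction of $w$ to $Y_2\cap N(z)$. A vertex $y\in Y_2$ lies in $N(z)$ with probability $1/w(y)$. For $x\in A$, we have $\nu(V_3\setminus N^-(x))\le\Phi/\Lambda\le2/K$. So, by \eqref{eq:nu}, each edge $xy$ of $G[A,Y_2]$ belongs to $F_z$ with probability at least $(1-o(1))/w(y)$. Therefore
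\begin{equation}\label{eq:expected}
 (1-o(1))\,e(A,Y_2)\le\E\sum_{xy\in E(F_z)}w(y).
\end{equation}
By \eqref{eq:key} and concavity,
\[
 \E\|w_z\|^{t/(t-1)}=\sum_{y\in Y_2}w(y)^{1/(t-1)}\le(2+o(1))^{1/(t-1)}n,
\]
that is,
\begin{equation}\label{eq:norm}
 \bigl(\E\|w_z\|^{t/(t-1)}\bigr)^{1-1/t}\le\bigl(2^{1/t}+o(1)\bigr)D.
\end{equation}

Let $J_z$ be the number of copies of $K_{t,t}$ in $F_z$. By \eqref{eq:codegree}, the graph $G[A,Y_2]$ has $O(|A|^tn^{\gamma t})$ copies of $K_{t,t}$. Each of them lies in $F_z$ for at most $s-1$ choices of $z$, and each choice has probability at most $1/\Lambda\le2n^{\gamma-1}$. Since $\gamma(t+1)<1/2$, it follows that $\E J_z=O(|A|^tn^{-1/2})$.

Apply Lemma~\ref{lem:weighted} to $F_z$ with $m=|A|$, $w_0=4n^\gamma$ and $\eta=K^{-1/2}$, and take expectations. By H\"older's inequality and \eqref{eq:norm}, the right side of \eqref{eq:expected} is at most
\[
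 \bigl(2^{1/t}+o(1)\bigr)D\Bigl((1+\eta)|A|+\frac C\eta\bigl(D+(\E J_z)^{1/t}\bigr)\Bigr)+O(n^{1+\gamma}).
\]
As $|A|\ge KD$ and $D^2\ge n^{4/3}$, this equals $(2^{1/t}+o(1))D|A|$. Hence \eqref{eq:goal} holds in this case as well.
\end{proof}

\subsection{The descent}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Phi_0$ be the least power of two for which one of the levels $L_i(\Phi_0)$ is large, and let $\Phi_0=\infty$ if there is no large level. Summing a geometric series shows that, for each power of two $\Phi<\Phi_0$ and each $i$,
\begin{equation}\label{eq:thin}
 |\{v\in V_i:d^+(v)\le\Phi\}|\le2K\Phi.
\end{equation}
Call a pair $(A,M)$ a \emph{cluster} if $A\subseteq L_i(\Phi)$ and $M\subseteq V_{i+1}$ for some $i$ and some $\Phi\le\Phi_0$, and the following conditions hold:
\begin{enumerate}
\item[(a)] $|A|\ge\Phi/K^{s+1}$;
\item[(b)] $|M|\le K^{s+3}\Phi$, and $|M|\le K\Phi$ if $\Phi=\Phi_0$;
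\item[(c)] $e(A,M)\ge\eps\Phi|A|/12$.
\end{enumerate}

A cluster exists. Indeed, if $\Phi_0$ is finite, then Lemma~\ref{lem:large} provides one. Otherwise, take a level $A=L_1(\Phi)$ with $|A|\ge n/K$. It is not large, so $n\le K^2\Phi$, and $(A,V_2)$ is a cluster.

Choose a cluster $(A,M)$ for which $f=\max_{x\in A}d^+(x)$ is as small as possible, and assume that $A\subseteq L_1(\Phi)$. Let
\[
 B=\{y\in M:d^+(y)<f\}.
\]
All edges between $A$ and $M\setminus B$ are boosters. If there were $\eps\Phi|A|/24$ of them, then $M\setminus B$ would have at least $\eps\Phi/24$ vertices, and (a) and (b) would contradict Lemma~\ref{lem:dense} with $c=s+4$. Hence $e(A,B)\ge\eps\Phi|A|/24$. Moreover, $|B|\le2K\Phi$. This follows from \eqref{eq:thin} if $\Phi<\Phi_0$, and from (b) if $\Phi=\Phi_0$.

The graph $G[A,B]$ thus has density $p\ge\eps/(48K)$, and $p|B|\ge\eps\Phi/24$. By convexity, some $s$-subset $S$ of $A$ has at least $p^s|B|/2=\Omega(\Phi/K^{s-1})$ common neighbors in $B$. These lie in at most $K$ levels. So there are $\Phi'\le\Phi$ and a set
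\[
 A'\subseteq B\cap N(S)\cap L_2(\Phi')\qquad\text{with}\qquad|A'|\ge\Phi/K^{s+1}.
\]
Let $M'=V_3\setminus N(S)$. We claim that $(A',M')$ is a cluster.

Condition (a) holds because $\Phi'\le\Phi$. By \eqref{eq:miss}, we have $|M'|\le s\Phi$, which gives (b) if $\Phi'=\Phi$. If $\Phi'<\Phi$, then $\Phi'<\Phi_0$, so $L_2(\Phi')$ is not large. In that case $K\Phi'>|A'|\ge\Phi/K^{s+1}$, and hence $|M'|\le sK^{s+2}\Phi'$, which again gives (b). Finally, $G[A',V_3\setminus M']$ lies in $N(S)$ and is therefore $K_{t,t}$-free. By \eqref{eq:two}, it has at most $(2^{1/t}+o(1))D|A'|$ edges. Now \eqref{eq:remainder} gives (c).

Since $A'\subseteq B$, every vertex of $A'$ has $d^+<f$. This contradicts the choice of $(A,M)$.
\end{proof}

\section{A layered construction from norm graphs}\label{sec:construction}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Take disjoint sets $X_0,\dots,X_8$ with
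\[
 |X_0|=|X_8|=a,\qquad|X_1|=|X_7|=a+\tau,\qquad|X_2|=|X_6|=a+2\tau,\qquad|X_3|=|X_4|=|X_5|=n'.
\]
The three parts
\[
 V_1=X_0\cup X_3\cup X_6,\qquad V_2=X_1\cup X_4\cup X_7,\qquad V_3=X_2\cup X_5\cup X_8
\]
have size $n$. Join $X_i$ completely to $X_j$ whenever $j-i\in\{1,4,7\}$. Then add four $K_{t,t}$-free graphs:
\begin{itemize}
\item an $(a,n',\tau)$-graph on each of the pairs $(X_0,X_5)$ and $(X_8,X_3)$;
\item an $(a+\tau,n',\tau-a)$-graph on each of the pairs $(X_1,X_3)$ and $(X_7,X_5)$.
\end{itemize}
Call the resulting tripartite graph $G$. Its description is symmetric under the reflection $j\mapsto8-j$. It therefore suffices to check the degrees in $X_0,\dots,X_4$, which is done in the following table.
\[
\begin{array}{c|c|c}
 \text{class}&\text{completely joined to}&\text{degree at least}\\ \hline
 X_0&V_2&n+\tau\\
 X_1&X_0\cup V_3&a+n+(\tau-a)\\
 X_2&X_1\cup(V_1\setminus X_0)&(a+\tau)+(n-a)\\
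 X_3&X_2\cup(V_2\setminus X_1)&(a+2\tau)+(n-a-\tau)\\
 X_4&X_0\cup X_3\cup X_5\cup X_8&2n-2a-4\tau
\end{array}
\]
Since $n\ge2a+5\tau$, we have $\delta(G)\ge n+\tau$.

Suppose that $G$ contains a copy of $K_{t,t,t}$, with parts $W_i\subseteq V_i$. The edges between $V_1$ and $V_3$ lie in the pairs
\[
 (X_0,X_5),\quad(X_6,X_5),\quad(X_3,X_2),\quad(X_3,X_8),\quad(X_6,X_2).
\]
The edges of the last pair lie in no triangle, because $X_6$ has neighbors in $V_2$ only within $X_7$, while $X_2$ has them only within $X_1$. Consequently, either $W_1\subseteq X_0\cup X_6$ and $W_3\subseteq X_5$, or $W_1\subseteq X_3$ and $W_3\subseteq X_2\cup X_8$. By symmetry, assume the former. If $W_1\subseteq X_0$, then $G[X_0,X_5]$ contains $K_{t,t}$. Otherwise $W_1$ meets $X_6$, so $W_2\subseteq X_7$, and $G[X_7,X_5]$ contains $K_{t,t}$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
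Let $q$ be the largest prime with $2q^3+6q^2\le n$. By the prime number theorem, $q=(1-o(1))(n/2)^{1/3}$. Set
\[
 a=q^2\qquad\text{and}\qquad\tau=2q^2-1=\left(\sqrt[3]2-o(1)\right)n^{2/3}.
\]
Then $n'=n-2a-2\tau\ge2q^3$. We describe the two graphs required by Proposition~\ref{prop:construction}. In each of them, the second part is padded with isolated vertices to size $n'$.

The first graph has $\F_q^2$ as its first part. Its second part consists of two copies of the set of polynomials over $\F_q$ of degree at most two. Join $(u,v)$ to both copies of $P$ if $P(u)=v$. Every point then has degree $2q^2\ge\tau$. Three distinct points lie on the graph of at most one such polynomial, so they have at most two common neighbors. Hence this graph is $K_{3,3}$-free.

For the second graph, take two copies of $\F_{q^2}\times\F_q^\ast$, and join $(U,u)$ in the first copy to $(U',u')$ in the second if $(U+U')^{q+1}=uu'$. This is the bipartite version of the norm graph of Alon, R\'onyai and Szab\'o~\cite{ARS}, who showed that any three vertices on one side have at most two common neighbors. It is regular of degree $q^2-1=\tau-a$, and its parts have size $q^3-q^2$, which lies between $a+\tau$ and $n'$. Keep any $a+\tau$ vertices of the first part.

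Proposition~\ref{prop:construction} now gives $\tau(n,K_{3,3,3})\ge\tau$.
\end{proof}

\section{Applications to other values of $t$}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
For the octahedron, fix a small $\eps>0$ and put
\[
 a=\lfloor(\sqrt3-1)\sqrt n\rfloor,\qquad\tau=\lfloor(\sqrt3-\eps)\sqrt n\rfloor.
\]
To build the first graph, start with a set of $a$ vertices and give each pair of them its own common neighbor. Attach the remaining $n'-\binom a2$ vertices of the second part as leaves, distributed as evenly as possible. This graph is $K_{2,2}$-free, and the vertices of its first part have degree
\[
 \frac{n'}a+\frac a2+O(1)=(\sqrt3+o(1))\sqrt n\ge\tau.
\]
For the second graph, take the incidence graph of a projective plane of order $(1-o(1))\sqrt n$ with at most $n'$ lines. Keep $a+\tau$ of the points, and pad the other side to size $n'$. The points have degree $(1-o(1))\sqrt n\ge\tau-a$. Proposition~\ref{prop:construction} gives $\tau(n,K_{2,2,2})\ge\tau$, and $\eps$ was arbitrary.

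For general $t$, let $a=\tau=\lfloor cn^{t/(t+2)}\rfloor$, where $c=c(t)>0$ is small. The second graph may then be empty. To find the first, consider a random bipartite graph with parts of sizes $2a$ and $n'$ and edge probability $p=3a/n'$. With probability $1-o(1)$, every vertex of the first part has degree at least $2a$. The expected number of copies of $K_{t,t}$ is at most
\[
 (2a)^t(n')^tp^{t^2}=O\bigl(a^{t^2+t}n^{t-t^2}\bigr)=O\bigl(c^{t^2+t-2}\bigr)a^2\le a^2/2.
\]
So some outcome has these degrees and at most $a^2$ copies of $K_{t,t}$. Delete one edge from each copy. At most $a$ vertices of the first part lose more than $a$ edges, and keeping $a$ of the others leaves a $K_{t,t}$-free $(a,n',a)$-graph. Proposition~\ref{prop:construction} completes the proof.
\end{proof}

\end{document}
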